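# Optimal Fully Dynamic Maximization for $k$-Extendible Systems and $k$-Set Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of maintaining an independent set of nearly maximum value, for a non-negative submodular objective, during $n$ insertions and deletions of elements. Algorithms making few oracle queries per update are known for matroids, hypergraph matchings and $k$-matchoids. To the best of our knowledge, none is known for the broader classes of $k$-extendible systems and $k$-set systems. We determine the achievable approximation ratio for both classes. For $k$-extendible systems it is $(1+o(1))\,k\ln k$: this ratio is attained with $k\cdot\operatorname{polylog} n$ amortized queries, and cannot be improved even with $n^{1/k}$. For $k$-set systems with $k\ge2$, the best ratio with $Q$ amortized queries is $\Theta(k\log n/\log Q)$ throughout a range of $Q$ extending from polylogarithmic to polynomial. Both lower bounds are unconditional and hold for additive objectives.

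**Keywords:** $k$-extendible systems, $k$-set systems, dynamic algorithms, submodular maximization, query complexity

## 1 Introduction

Matchings, matroid intersections and many other packing problems share the property that the greedy algorithm approximates them well. Two classes of constraints were introduced to explain this: the *$k$-set systems* of Jenkyns [Jen76] and Korte and Hausmann [KH78], and Mestre's narrower class of *$k$-extendible systems* [Mes06]. Offline, the two classes behave alike. Greedy gives a $k$-approximation for additive objectives, a ratio of $k+o(k)$ is possible for all non-negative submodular objectives [FHK17], and polynomially many queries cannot beat $k$ for either class [BV14, FHK17].

When the ground set keeps changing, rerunning greedy after each change is too expensive. This motivates the *fully dynamic* model, in which an algorithm maintains a solution under insertions and deletions and is charged for its oracle queries. For monotone objectives, a $(2+\varepsilon)$-approximation is known under a cardinality constraint [LMN+20, Mon20, BBG+23], and beating $2$ requires polynomially many queries per update [CP22]. For matroids, a $(4+\varepsilon)$-approximation was first obtained with a number of queries depending polynomially on the rank [DFL+23, BBG+24], and recently with polylogarithmically many [BGH+26].

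Beyond matroids, Banihashem et al. [BGH+25] gave an $O(k)$-approximation for $k$-matchoids, using a number of queries polynomial in the rank. Hajiaghayi et al. [HMMY26] obtained $k+1+2\sqrt k+\varepsilon$ for monotone objectives and matchings in hypergraphs of rank $k$, using polylogarithmically many queries. These are special $k$-extendible systems. We know of no dynamic algorithm for general $k$-extendible systems or $k$-set systems, and of no lower bound for them that exceeds the offline bound of $k$ when $k$ is large.

We settle both cases. Below, $n$ bounds the number of updates and the adversary is oblivious.

**Theorem 1.1.** *For every $k\ge3$, there is a fully dynamic algorithm for maximizing a non-negative submodular function subject to a $k$-extendible constraint that has approximation ratio $k\ln k+O(k\ln\ln k)$ and uses $k\cdot\operatorname{polylog} n$ amortized queries. Conversely, if $k$ is large enough and $n$ is large enough in terms of $k$, then every algorithm using at most $n^{1/k}$ amortized queries has ratio at least $k\ln k-O(k\ln\ln k)$, even for additive objectives.*

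The hard instances have rank at most $k^2$. Hence, the $O(k)$ ratio known for $k$-matchoids cannot be extended to $k$-extendible systems even if a polynomial dependence on the rank is allowed. For $k$-set systems the answer is of a different kind.

**Theorem 1.2.** *There is a constant $c_0>0$ such that the following holds for all large enough $n$, all $k\ge2$, and all $Q$ with $\max\{k,\log^{10}n\}\le Q\le n^{c_0}$. The best approximation ratio of a fully dynamic algorithm for $k$-set systems that uses $Q$ amortized queries is $\Theta(k\log n/\log Q)$. The upper bound holds for all non-negative submodular objectives, and the lower bound holds for additive ones.*

In particular, no constant ratio is possible for $2$-set systems with $n^{o(1)}$ queries per update, although one is possible for $k$-extendible systems for every fixed $k$.

### 1.1 Additional Related Work

In the semi-streaming model, both classes admit ratios independent of $n$. For additive objectives, Crouch and Stubbs [CS14] obtained $k^2(1+\varepsilon)$ for $k$-set systems, and Feldman and Haba [FH19] obtained $O(k\log k)$ for $k$-extendible systems. Haba et al. [HKFK20] obtained $O(k^2\log k)$ and $O(k\log k)$, respectively, for submodular objectives. Theorem 1.2 shows that such guarantees for $k$-set systems have no dynamic counterpart.

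Our proofs use several existing techniques.

- Rebuilding levels at different rates, and sampling from large pools of similar elements to withstand deletions, appear in [KZK18, LMN+20, DFL+23]. Binary search over a random sample is used in [BBG+23].
- Our algorithm for $k$-extendible systems uses nested weight thresholds [CS14]. From [FH19] it takes the splitting of thresholds into groups whose members are a factor of at least $k$ apart, so that a heavy element pays for the lighter ones it displaces.
- Marginals relative to all previously accepted elements are used in [CK15, BGH+26]. For non-monotone objectives we use subsampling [FHK17, FKK18] and two disjoint greedy solutions [HCCW20].
- Update sequences that traverse a tree appear in the lower bounds of [CP22, HMMY26]. Hiding a large independent set behind a concave cost is from [FHK17].

The main new ingredients are the two independence systems of Section 5.

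## 2 Preliminaries and Notation

An *independence system* $(\mathcal N,\mathcal I)$ consists of a finite ground set and a non-empty family of *independent* sets that is closed under taking subsets. A *base* of $X\subseteq\mathcal N$ is a maximal independent subset of $X$. We write $S+u$ for $S\cup\{u\}$.

**Definition 2.1.** An independence system is a *$k$-set system* if $|O|\le k|B|$ whenever $B$ is a base of a set $X$ and $O\subseteq X$ is independent.

**Definition 2.2.** An independence system is *$k$-extendible* if, whenever $S\subseteq T\in\mathcal I$, $u\notin T$ and $S+u\in\mathcal I$, there is a set $Y\subseteq T\setminus S$ with $|Y|\le k$ and $(T\setminus Y)+u\in\mathcal I$.

Every $k$-extendible system is a $k$-set system [Mes06].

Let $f\colon2^{\mathcal N}\to\mathbb R_{\ge0}$, and write $f(u\mid S)=f(S+u)-f(S)$. The function $f$ is *submodular* if $f(u\mid S)\ge f(u\mid T)$ for all $S\subseteq T$ and $u\notin T$. Such a function is also subadditive. Given weights $w$, we write $w(S)=\sum_{u\in S}w(u)$; objectives of this form are *additive*. We need one known lemma.

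**Lemma 2.3** ([BFNS14, Lemma 2.2]). *Let $g$ be non-negative and submodular. If a random set $A$ contains each element with probability at most $p$, not necessarily independently, then $\mathbb E[g(A)]\ge(1-p)g(\varnothing)$.*

A dynamic instance consists of an independence system, an objective and a sequence of at most $n$ updates, all fixed before the algorithm tosses its coins. Initially no element is *active*. Each update inserts an element that has not appeared before or deletes an active one. We may therefore assume $k\le n$.

The algorithm knows $n$ and $k$, and has a value oracle and an independence oracle. After update $t$ it holds an independent set $S_t$ of active elements. Let $OPT_t$ be an optimal such set. The algorithm has *ratio* $\alpha$ if $\alpha\,\mathbb E[f(S_t)]\ge f(OPT_t)$ for every $t$. It uses $Q$ *amortized queries* if, for every $t$, it makes at most $Qt$ queries in expectation during the first $t$ updates. As is customary, only queries are counted.

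Our algorithms query only sets of active elements. Our lower bounds allow queries on any set of previously inserted elements, and unlimited computation and memory.

**Paper Organization:** Section 3 reduces the problem to instances with a known bound on the marginal values. Section 4 gives the two algorithms, and Section 5 proves the matching lower bounds. Two routine proofs are deferred to Appendix A.

## 3 Reduction to Bounded Marginals

Call an instance *$M$-bounded* if $f(u\mid\varnothing)<M$ for every inserted element $u$. By the following standard reduction, it is enough to handle such instances up to a small additive error.

**Reduction 3.1.** *Let $0<\varepsilon\le1/8$. Suppose that an algorithm, given $M$, uses $Q\ge1$ amortized queries on $M$-bounded instances and guarantees*
$$\alpha\,\mathbb E[f(S_t)]\ge f(OPT_t)-\varepsilon M.\tag{1}$$
*Then there is an algorithm for all instances with ratio $\alpha/(1-4\varepsilon)$ that uses $O(Q\log(n/\varepsilon))$ amortized queries.*

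*Proof.* Ignore every element $u$ for which $\{u\}$ is dependent or $f(u\mid\varnothing)\le0$. This does not change the optimal value. For every integer power $M$ of $2$, run a copy of the given algorithm on the updates of the elements with $\varepsilon M/n\le f(u\mid\varnothing)<M$. A copy is created when it is first needed, and each element reaches $O(\log(n/\varepsilon))$ copies.

At time $t$, output $\varnothing$ if no element is active. Otherwise, use the copy of the least $M$ that exceeds $f(u\mid\varnothing)$ for all active $u$. This $M$ depends only on the input, and $M\le2f(OPT_t)$. The active elements withheld from this copy contribute at most $\varepsilon M$ to the optimum. Thus $\alpha\,\mathbb E[f(S_t)]\ge f(OPT_t)-2\varepsilon M\ge(1-4\varepsilon)f(OPT_t)$. ∎

## 4 Algorithms

Both algorithms assume an $M$-bounded instance and share a data structure, which we describe first.

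### 4.1 The Level Structure

The parameters are integers $\beta\ge2$ and $h$ with $\beta^h>n$, and a number $\delta\in(0,1)$. There are levels $0,\dots,h$. Level $j$ stores a *state* and a set $R_j$ of *deferred* elements. At time $0$ every level is regarded as built, with all its sets empty. After update $t$, we run Algorithm 1 for every $j$ such that $\beta^j$ divides $t$, in decreasing order of $j$. Level $h$ is never rebuilt.

> **Algorithm 1: Build($j$)**
>
> 1. Let the *pool* $P$ consist of the active elements that belong to $R_{j+1}$ or were inserted after the latest build of level $j+1$. Set $R_j\leftarrow\varnothing$ and initialize the state.
> 2. For each of $\Gamma$ phases:
>    - (a) While $P$ contains more than $(\beta^j-1)/\delta$ *candidates*, *select* one uniformly at random, remove it from $P$ and *process* it.
>    - (b) Move the remaining candidates from $P$ to $R_j$.
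>    - (c) Possibly *reject* further elements of $P$, removing them from $P$.

Each algorithm specifies the state, the candidates and the processing. In both, candidacy is *monotone*: an element that is not a candidate at some moment does not become one later in the same phase.

**Lemma 4.1.** *Suppose that testing candidacy takes at most $a\ge1$ queries, processing an element takes at most $b$, and step (c) takes $O(1)$ per element. Then the level structure can be implemented with $O(h\beta\Gamma^2\delta^{-1}(a\log n+b))$ amortized queries.*

The proof is in Appendix A.

For the rest of Section 4, fix a time $t$ and write $OPT=OPT_t$. The latest builds of levels $h-1,\dots,0$ are the *current builds*. Each of them used the current build of the level above it. They therefore form one sequential random process, in which every element is selected at most once.

**Observation 4.2.** *Every element active at time $t$ is in the pool of exactly one current build that does not defer it. We say that this build* settles *the element.*

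*Proof.* The element enters the pool of the first current build after its insertion. It passes to the next level exactly when it is deferred, and level $0$ defers nothing. ∎

**Observation 4.3.** *Consider a selection made by a current build. Conditioned on the process up to that selection, the selected element is deleted by time $t$ with probability at most $\delta$.*

*Proof.* At most $\beta^j-1$ updates follow the current build of level $j$, and they are fixed in advance. The selection is uniform among more than $(\beta^j-1)/\delta$ active elements. ∎

### 4.2 $k$-Extendible Systems

**Proposition 4.4.** *For $k$-extendible systems and $0<\varepsilon\le1/8$, guarantee (1) can be achieved with $\alpha=(1+O(\varepsilon))(k+\varepsilon^{-3})\ln(k/\varepsilon)$ using $k\cdot\operatorname{poly}(\varepsilon^{-1}\log n)$ amortized queries.*

With $\varepsilon=1/(8+\ln k)$, this proposition and Reduction 3.1 give the algorithm of Theorem 1.1.

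Let $\tau_c=(1+\varepsilon)^c$ for $c\in\mathbb Z$. Let $m$ and $\ell$ be the least positive integers with $(1+\varepsilon)^m\ge1/\varepsilon$ and $(1+\varepsilon)^\ell\ge k/\varepsilon$. We use $\beta=2$, $h=\lfloor\log_2n\rfloor+1$ and $\delta=\varepsilon^2/m$.

The state consists of a set $A$ and $\ell$ independent subsets $T_0,\dots,T_{\ell-1}$ of $A$. Every member of $T_g$ carries there an integer *tag* $i\equiv g\pmod\ell$, whose *weight* is $\tau_i$. Let $T[i]$ be the set of members of $T_{i\bmod\ell}$ with tag at least $i$. An element $u$ *fits at $i$* if $T[i]+u$ is independent.

> **Algorithm 2: Rules for $k$-extendible systems**
>
> - *Initialization.* Copy the state of level $j+1$ and remove all inactive elements from it.
> - *Phases.* The index $c$ runs from $\lfloor\log_{1+\varepsilon}M\rfloor$ down to $\lfloor\log_{1+\varepsilon}(\varepsilon M/(2n))\rfloor$. The *window* of phase $c$ is $W_c=\{c-m+1,\dots,c\}$.
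> - *Candidates.* The elements $u$ that have $f(u\mid A)\ge\tau_c$ and fit at some $i\in W_c$.
> - *Processing $u$.* With probability $1-\varepsilon$, do nothing. Otherwise, *accept* $u$ and add it to $A$. For every $i\in W_c$ at which $u$ fits, *place* $u$ in $T_{i\bmod\ell}$ with tag $i$, evicting at most $k$ members with smaller tags to restore independence.
> - *Step (c).* Reject every $u\in P$ with $f(u\mid A)\ge\tau_c$.
> - *Output.* The set $T_g$ of level $0$ with the largest total tag weight.

Since $m\le\ell$, the tags in a window belong to different sets $T_g$. Thus $T[i]$ only grows during phase $c$ for each $i\in W_c$. The set $A$ also only grows, so candidacy is monotone.

We first bound the number of queries.

**Lemma 4.5.** *A placement can be carried out with $O(k\log n)$ queries.*

*Proof.* Let $T=T_{i\bmod\ell}$. Starting from $T[i]+u$, greedily add the other members of $T$ in a fixed order. This gives a base $B$ of $T+u$. Definition 2.2, applied to $B\setminus\{u\}\subseteq T$ and $u$, gives an independent subset of $T+u$ that contains $B$ and misses at most $k$ members of $T$. By maximality, that subset is $B$. So greedy skips at most $k$ members, and each next skipped member can be found by binary search. ∎

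Lemma 4.1 now applies with $a=O(m)$, $b=O(mk\log n)$ and $\Gamma=O(\varepsilon^{-1}\log(n/\varepsilon))$. This gives the query bound of Proposition 4.4.

We turn to the approximation ratio. All quantities below refer to the current builds. An element selected or rejected in phase $c$ gets the *label* $w(u)=\tau_c$. At that moment,
$$w(u)\le f(u\mid A)<(1+\varepsilon)w(u).\tag{2}$$
The upper bound follows from $M$-boundedness in the first phase, and from step (c) of the previous phase otherwise.

Let $\hat A$ be the set of all accepted elements, including those later deleted. Let $\Phi$ be the total tag weight of all placements. Every accepted element is placed at least once, and $\tau_i>\varepsilon\tau_c$ for $i\in W_c$ by the minimality of $m$. Hence
$$w(\hat A)\le\Phi/\varepsilon.\tag{3}$$

**Lemma 4.6.** *The output satisfies $\mathbb E[f(S_t)]\ge f(\varnothing)+(1-2\varepsilon)\mathbb E[\Phi]/\ell$.*

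*Proof.* A placement with tag $i$ evicts tag weight at most $k\tau_{i-\ell}\le\varepsilon\tau_i$. So evictions remove at most $\varepsilon\Phi$ in total.

An accepted element $u$ receives tag weight at most $m\,w(u)$. By Observation 4.3 and (3), deletions remove expected tag weight at most $m\delta\,\mathbb E[w(\hat A)]\le\varepsilon\,\mathbb E[\Phi]$. The expected tag weight of $S_t$ is therefore at least $(1-2\varepsilon)\mathbb E[\Phi]/\ell$.

When a member of $S_t$ was accepted, $A$ contained all members of $S_t$ accepted before it. Submodularity and (2) give $f(S_t)\ge f(\varnothing)+w(S_t)$. Finally, a label is at least the weight of any tag of its element. ∎

The next lemma is an iterated exchange argument, as in [Mes06, FH19], in a form that permits removals.

**Lemma 4.7.** *In a $k$-extendible system, let an independent set $X$ evolve from $\varnothing$ by arbitrary removals and by $p$ additions of single elements. For every independent set $O$, at most $kp$ elements $o\in O$ ever have $X+o$ dependent.*

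*Proof.* We maintain a shrinking set $O'\subseteq O$, initially $O$, such that $X\cup O'$ is independent. Removals from $X$ preserve this. So does adding an element of $O'$. When $u\notin O'$ is added, Definition 2.2, applied to $X\subseteq X\cup O'$ and $u$, restores the property after removing at most $k$ elements from $O'$. An element $o$ that stays in $O'$ until the end has $X+o$ independent at all times. ∎

**Lemma 4.8.** *The set $F$ of rejected elements of $OPT$ satisfies $(1+\varepsilon)w(F)\le\varepsilon k\Phi/(1-\varepsilon)^2$.*

*Proof.* Let $p_i$ be the number of placements with tag $i$. Let $x_i$ be the number of elements of $F$ rejected in a phase whose window contains $i$. Such an element was not a candidate when it was rejected, so it did not fit at $i$. Lemma 4.7, applied to $T[i]$, gives $x_i\le k\sum_{s\ge0}p_{i+s\ell}$. Consequently,
$$\sum_i\tau_ix_i\le k\Phi\sum_{s\ge0}(1+\varepsilon)^{-s\ell}\le\frac{k\Phi}{1-\varepsilon}.$$
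An element rejected in phase $c$ contributes $\sum_{i\in W_c}\tau_i\ge(1-\varepsilon)(1+\varepsilon)\tau_c/\varepsilon$ to the left side. The lemma follows. ∎

*Proof of Proposition 4.4.* Let $\Sigma$ be the set of selected elements. By Observation 4.2, every $o\in OPT$ is selected, is rejected, or remains in a pool after the last phase. In the last case, $f(o\mid A)<\varepsilon M/(2n)$ at that moment. The set $A$ is always contained in the set of elements accepted so far. Thus submodularity and (2) give
$$f(\hat A\cup OPT)\le f(\varnothing)+(1+\varepsilon)\bigl(w(\Sigma)+w(F)\bigr)+\varepsilon M/2.$$
A selected element is accepted with probability $\varepsilon$, so $\mathbb E[w(\Sigma)]=\mathbb E[w(\hat A)]/\varepsilon\le\mathbb E[\Phi]/\varepsilon^2$. Also, each element lies in $\hat A$ with probability at most $\varepsilon$. Applying Lemma 2.3 to $g(X)=f(X\cup OPT)$ and using Lemma 4.8, we get
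$$(1-\varepsilon)f(OPT)\le f(\varnothing)+\left(\frac{1+\varepsilon}{\varepsilon^2}+\frac{\varepsilon k}{(1-\varepsilon)^2}\right)\mathbb E[\Phi]+\frac{\varepsilon M}2.$$
Lemma 4.6 now gives (1) with $\alpha=(1+O(\varepsilon))\,\ell\,(\varepsilon k+\varepsilon^{-2})$. It remains to note that $\ell=(1+O(\varepsilon))\,\varepsilon^{-1}\ln(k/\varepsilon)$. ∎

### 4.3 $k$-Set Systems

In a $k$-set system, one element may displace arbitrarily many others. We therefore keep separate solutions at the different levels and output the best one.

**Proposition 4.9.** *For every integer $L\ge1$, there is a fully dynamic algorithm for $k$-set systems with ratio $(16k+32)L$ that uses $O(Ln^{1/L}\log^4n)$ amortized queries.*

Taking $L=\lceil2\log n/\log Q\rceil$ gives the upper bound of Theorem 1.2. We use $h=L$, $\beta=\lfloor n^{1/L}\rfloor+1$, $\delta=1/2$ and $\varepsilon=1/8$.

> **Algorithm 3: Rules for $k$-set systems**
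>
> - *Initialization.* Set $S^1,S^2\leftarrow\varnothing$.
> - *Phases.* The threshold $\tau$ runs over $M/2,M/4,\dots$, ending with the first value $\tau_{\min}\le\varepsilon M/(2n)$.
> - *Candidates.* The elements $u$ such that $S^i+u\in\mathcal I$ and $f(u\mid S^i)\ge\tau$ for some $i\in\{1,2\}$.
> - *Processing $u$.* Add $u$ to one such $S^i$ and give it the label $w(u)=\tau$. No element is rejected.
> - *Output.* Among the $2L$ sets of the current builds, with their inactive elements removed, the one of largest total label.

Candidacy is monotone. When $u$ is added to $S^i$, we have $w(u)\le f(u\mid S^i)<2w(u)$, because either this is the first phase or $u$ was not a candidate at the end of the previous one.

**Lemma 4.10.** *If a build ends with sets $S^1,S^2$ and settles every element of an independent set $O$, then*
$$f(O)\le2f(\varnothing)+(2k+4)\bigl(w(S^1)+w(S^2)\bigr)+2|O|\tau_{\min}.$$

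*Proof.* Let $S^i_\tau$ be the set $S^i$ at the end of phase $\tau$, and let $O_\tau=\{o\in O\setminus S^1: f(o\mid S^1)\ge\tau\}$. An element $o\in O_\tau\setminus S^2_\tau$ is still in the pool at the end of phase $\tau$, so it is not a candidate then. Since $f(o\mid S^1_\tau)\ge\tau$, the set $S^1_\tau+o$ is dependent. Hence $S^1_\tau$ is a base of $S^1_\tau\cup(O_\tau\setminus S^2_\tau)$, and
$$|O_\tau|\le k|S^1_\tau|+|S^2_\tau|.$$
Multiply this by the difference between $\tau$ and the next threshold (taking $0$ after $\tau_{\min}$), and sum over $\tau$. The right side becomes $k\,w(S^1)+w(S^2)$. The left side becomes the sum of the values $f(o\mid S^1)\ge\tau_{\min}$, each rounded down to a threshold. Rounding loses a factor of at most $2$, and $f(S^1)\le f(\varnothing)+2w(S^1)$. Therefore
$$f(S^1\cup O)\le f(\varnothing)+(2k+2)w(S^1)+2w(S^2)+|O|\tau_{\min}.$$
Add the symmetric inequality for $S^2$. Since $S^1$ and $S^2$ are disjoint and $f$ is non-negative and submodular, $f(S^1\cup O)+f(S^2\cup O)\ge f(O)$. ∎

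*Proof of Proposition 4.9.* Let $W$ be the total label of the elements selected by the current builds. Partition $OPT$ according to the settling build. Subadditivity and Lemma 4.10 give
$$f(OPT)\le2Lf(\varnothing)+(2k+4)W+\varepsilon M.$$
Observation 4.3 gives $\mathbb E[w(S_t)]\ge\mathbb E[W]/(4L)$, and submodularity gives $f(S_t)\ge f(\varnothing)+w(S_t)$. So (1) holds with $\alpha=(8k+16)L$. Apply Lemma 4.1 with $a,b=O(1)$ and $\Gamma=O(\log n)$, and then Reduction 3.1. ∎

## 5 Lower Bounds

Both lower bounds use an additive objective with public weights, so only independence queries matter. Fix an algorithm that uses $Q$ amortized queries, where $Q$ is a positive integer.

### 5.1 The Update Sequence

Take a complete $d$-ary tree whose leaves have height $0$ and whose root has height $L$. Each internal node $v$ of height $i$ *owns* a set $N_v$ of $\mu d^i$ elements, and these sets are disjoint. Each child $c$ of $v$ has a possibly empty *block* $B_c\subseteq N_v$, and the blocks are disjoint.

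The update sequence is produced by visiting the root. A visit to an internal node $v$ does the following, always handling the elements of a set in a fixed public order.

1. Insert $N_v$.
2. For each child $c$ in turn, visit $c$ and then delete $B_c$.
3. Delete the rest of $N_v$.

A visit to a leaf is a *checkpoint*, at which we inspect the algorithm's solution. There are $n_0=2L\mu d^L$ updates. We regard the solution at each checkpoint as one more query, so the expected number of queries is at most $2Qn_0$.

Let $z$ be a uniformly random leaf, let $v_i$ be its ancestor of height $i$, and let $S$ be the solution at the checkpoint of $z$. For a parameter $\lambda$, put $q_i=4\lambda QL\mu d^i$. Let $G$ be the event that, for every $1\le i\le L$, at most $q_i$ queries are made from the start of the visit to $v_i$ up to and including this checkpoint.

**Observation 5.1.** $\Pr[G]\ge1-L/\lambda$.

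*Proof.* The visits to the $d^{L-i}$ nodes of height $i$ are disjoint in time. So the visit to $v_i$ contains at most $2Qn_0/d^{L-i}=q_i/\lambda$ queries in expectation. Apply Markov's inequality and a union bound. ∎

In each construction we bound $\mathbb E[w(S)]$ over a random instance, the leaf $z$ and the algorithm's coins. We compare it with a bound on the optimum that holds for every instance and leaf. By averaging, the resulting ratio is forced on some fixed instance at some fixed time.

### 5.2 $k$-Extendible Systems

Let $H_L=\sum_{i=1}^L1/i$.

**Proposition 5.2.** *Let $K=\lceil\sqrt{kL}\,\rceil$, $b=k-3K$ and $d=100Qk^{15}$. If $b\ge1$ and $n\ge2Ld^{L+1}$, then every algorithm for $k$-extendible systems that uses $Q$ amortized queries has ratio at least $(b-1)H_L$.*

Take $L=\lfloor k/\ln^2k\rfloor$ and $Q=\lceil n^{1/k}\rceil$. For large $k$ we have $b\ge1$ and $L+1<k$, so the condition on $n$ holds once $n$ is large. Moreover, $b=k-O(k/\ln k)$ and $H_L\ge\ln k-O(\ln\ln k)$. This gives the lower bound of Theorem 1.1.

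We use $\mu=d$ and give weight $1/i$ to the elements owned at height $i$. Independently for each $v$, the blocks of its children are uniformly random disjoint $b$-subsets of $N_v$. The blocks along a root-to-leaf path will be jointly independent. In contrast, a set chosen without knowledge of the blocks will be limited to $i$ elements when its lowest element is at height $i$.

Let $v'$ be a proper ancestor of $v$, and let $c$ be the child of $v'$ on the way to $v$. The elements of $N_{v'}\setminus B_c$ are called *foreign* to $v$. For a set $X$, an internal node $v$ and a leaf $y$, define
$$\begin{aligned}
\operatorname{own}_v(X)&=|X\cap N_v|-\sum_{c\text{ child of }v}(|X\cap B_c|-1)^+,\\
\operatorname{load}_v(X)&=\operatorname{own}_v(X)+|\{x\in X:x\text{ is foreign to }v\}|,\\
\operatorname{cost}_y(X)&=|X|-\Bigl(1-\frac1K\Bigr)\sum_{c\in\pi(y)}(|X\cap B_c|-1)^+.
\end{aligned}$$
Here $x^+=\max\{x,0\}$, and $\pi(y)$ is the set of non-root nodes on the path from $y$ to the root. A set $X$ is independent if both of the following conditions hold.

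- **(I1)** $\operatorname{load}_v(X)\le\operatorname{height}(v)$ for every internal node $v$ with $X\cap N_v\ne\varnothing$.
- **(I2)** $\operatorname{cost}_y(X)\le2K$ for some leaf $y$.

Let $O_y=\bigcup_{c\in\pi(y)}B_c$. Adding an element raises each load by $0$ or $1$. It raises $\operatorname{cost}_y$ by an amount in $[1/K,1]$, and by exactly $1$ if the element is outside $O_y$. Hence (I1) and (I2) define an independence system, and independent sets have size at most $s:=2K^2\le k^2$.

The set $O_z$ is active at the checkpoint of $z$. Its load is $1$ at every $v_i$, and $\operatorname{cost}_z(O_z)\le L+Lk/K\le2K$. So the optimum at this checkpoint is at least $w(O_z)=bH_L$.

**Lemma 5.3.** *For every choice of the blocks, the system is $k$-extendible.*

*Proof.* Let $X\subseteq T$ and $u\notin T$, with $T$ and $X+u$ independent. Choose a leaf $y$ with $\operatorname{cost}_y(T)\le2K$. If $\operatorname{cost}_y(X+u)>2K$, then $\operatorname{cost}_y(T)-\operatorname{cost}_y(X)<1$. In that case $|T\setminus X|<K$, and we may remove all of $T\setminus X$. So assume $\operatorname{cost}_y(X+u)\le2K$.

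First remove $(T\setminus X)\setminus O_y$. What remains is $T'=X\cup Z$, where $Z=(T\setminus X)\cap O_y$. We now remove elements of $Z$ from $T'+u$. Removing any $\min\{K,|Z|\}$ of them restores (I2), since this either lowers the cost by at least $1$ or leaves $X+u$.

Call a node $v$ *violated* if $T'+u$ breaks (I1) at $v$. Since $T'$ is independent, a violated node with $T'\cap N_v\ne\varnothing$ has load exactly $\operatorname{height}(v)+1$. Removals create no new violations, so we can repair the violated nodes separately.

*Violated nodes that are ancestors of $y$.* No element of $Z$ is foreign to such a node $v$. Removing $Z\cap N_v$, which lies in one block, therefore leaves $v$ in the same situation as under $X+u$. This repairs $v$ with at most $b$ removals. It also shows that $Z\cap N_v\ne\varnothing$, so $\operatorname{load}_v(T'+u)=\operatorname{height}(v)+1$.

There is at most one such node. To see this, let $v'$ be a proper ancestor of $v$, and let $U$ be a set meeting $N_v$. We have $\operatorname{own}_v(U)\ge1$. Every element foreign to $v'$ is foreign to $v$, and so are at least $\operatorname{own}_{v'}(U)-1$ elements of $U\cap N_{v'}$. Hence $\operatorname{load}_v(U)\ge\operatorname{load}_{v'}(U)$. If both nodes were violated, this would give $\operatorname{height}(v)\ge\operatorname{height}(v')$, a contradiction.

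Moreover, there is no such node unless the owner of $u$ is an ancestor of $y$. Indeed, otherwise $u$ is neither owned by nor foreign to any ancestor of $y$.

*Other violated nodes.* For such a node $v$ we have $Z\cap N_v=\varnothing$. The elements of $Z$ foreign to $v$ all lie in one block, inside the set owned by the lowest common ancestor of $v$ and $y$. Removing all of them repairs $v$, because $X+u$ satisfies (I1). In particular, at least one exists.

If $X$ meets $N_v$, the load is too large by exactly $1$, and removing one of these elements suffices. There are at most $|X\setminus O_y|$ nodes of this kind. Otherwise $v$ owns $u$, and we remove at most $b$ elements.

Altogether, at most one node needs up to $b$ removals. The total number of removed elements is at most
$$|(T\setminus X)\setminus O_y|+K+|X\setminus O_y|+b=|T\setminus O_y|+K+b\le3K+b=k.\qquad∎$$

We say that a set $X$ *exposes* the block $B_c$ if $|X|\le s$ and $X$ contains either

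- (a) two elements of $B_c$, or
- (b) an element of $B_c$ together with an element owned by $c$ or by a descendant of $c$.

**Observation 5.4.** *If $X$ does not expose $B_c$, then replacing $B_c$ by $\varnothing$ does not change whether $X$ is independent.*

*Proof.* Sets larger than $s$ are dependent in both systems, and the claim is clear if $X\cap B_c=\varnothing$. Otherwise $|X\cap B_c|=1$, so the functions $\operatorname{own}$ and $\operatorname{cost}$ are unaffected. Loads change only in the subtree of $c$, where $X$ has no element. ∎

**Observation 5.5.** *If $S$ exposes no block, then $w(S)\le1$.*

*Proof.* Assume $S\ne\varnothing$, and let $v_i$ be the lowest node that owns an element of $S$. No two elements of $S$ share a block, and all elements of $S\setminus N_{v_i}$ are foreign to $v_i$. Thus $|S|=\operatorname{load}_{v_i}(S)\le i$. Each element of $S$ has weight at most $1/i$. ∎

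**Lemma 5.6.** *The probability that $G$ holds and $S$ exposes a block is at most $16\lambda QL^2s^2b^2/d$.*

*Proof.* Fix $z$. Consider a child $c$ of some $v_i$ whose block is active at the checkpoint, so $c$ is $v_{i-1}$ or a later child. Condition on the algorithm's coins and on all other blocks. Then $B_c$ is a uniformly random $b$-subset of a set of size at least $d^{i+1}/2$. The updates before the checkpoint do not depend on $B_c$.

Consider the *reference execution*, in which $B_c$ is replaced by $\varnothing$. Its queries do not depend on $B_c$. By Observation 5.4, the real execution agrees with it up to and including the first query that exposes $B_c$. If $S$ exposes $B_c$, this query is made no later than the checkpoint.

Suppose $G$ holds and this first query is of type (a). Then it is among the first $q_i$ queries of the visit to $v_i$ in the reference execution. The probability that one of those queries has size at most $s$ and contains two elements of $B_c$ is at most
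$$q_i\cdot\frac{s^2}{2}\left(\frac{2b}{d^{i+1}}\right)^2\le\frac{8\lambda QLs^2b^2}{d^2}.$$
Type (b) is possible only for $c=v_{i-1}$ with $i\ge2$, since no element in the subtree of a later child has been inserted. Under $G$, the query is then among the first $q_{i-1}$ queries of the visit to $c$. The probability that one of those has size at most $s$ and meets $B_c$ is at most
$$q_{i-1}\cdot s\cdot\frac{2b}{d^{i+1}}=\frac{8\lambda QLsb}{d}.$$
Sum the first bound over at most $dL$ blocks and the second over at most $L$ blocks. ∎

*Proof of Proposition 5.2.* Take $\lambda=2Lk^3$. Since $L,b\le k$ and $s\le k^2$, the bound of Lemma 5.6 is at most $32Qk^{12}/d\le1/(2k^3)$. With Observation 5.1, it follows that $S$ exposes a block with probability at most $k^{-3}$. We always have $w(S)\le s\le k^2$, so Observation 5.5 gives $\mathbb E[w(S)]\le1+1/k$. The ratio is thus at least $bH_L/(1+1/k)\ge(b-1)H_L$. ∎

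### 5.3 $k$-Set Systems

**Proposition 5.7.** *There is a constant $C$ such that, for all $k\ge2$, $L\ge1$ and $n\ge(QkL)^{CL}$, every algorithm for $k$-set systems that uses $Q$ amortized queries has ratio at least $kL/20$.*

In the range of Theorem 1.2, round $Q$ up to an integer and take $L=\lfloor\log n/(3C\log Q)\rfloor$. This is at least $1$ when $c_0$ is small enough. Since $k,L\le Q$, the proposition applies and gives the lower bound of the theorem.

All blocks are now empty. We set
$$\kappa=k-1,\qquad\mu=12k^2,\qquad\lambda=2kL^2,\qquad\gamma=\frac1{\mu L},$$
$$D=\frac{8\lambda QL^2\mu}{\gamma^5},\qquad\eta=\frac1{20DL},\qquad d=\frac D\eta.$$
Then $n_0\le(QkL)^{CL}$ for a suitable constant $C$. Write $s_i=d^i$, and give weight $1/s_i$ to the elements owned at height $i$.

The system has two parts. The first hides a factor of $\kappa$ within each height. The second makes it expensive to combine two heights.

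For every internal node $v$ of height $i$, independently choose a uniformly random set $J_v\subseteq N_v$ of size $\kappa s_i$. Define
$$\operatorname{cost}_i(X)=\sum_{v\text{ of height }i}\Bigl(|X\cap N_v|-\bigl(1-\tfrac1\kappa\bigr)(|X\cap J_v|-s_i)^+\Bigr).$$

Next, for every internal node $a$ and every element $u$ owned by a proper descendant of $a$, choose $D$ independent uniformly random tuples from $N_a^5$. These are the *tails of $u$ at $a$*. The set consisting of $u$ and the entries of one of its tails is a *trap*. A set $X$ is independent if both of the following conditions hold.

- **(J1)** $\operatorname{cost}_i(X)\le2s_i$ for every $1\le i\le L$.
- **(J2)** $X$ contains no trap.

An element at height $i$ raises $\operatorname{cost}_i$ by an amount in $[1/\kappa,1]$. Hence a set obeying (J1) has at most $2\kappa s_i$ elements at height $i$. Also, (J1) alone defines a $\kappa$-extendible system: to make room for a new element, remove $\kappa$ of the removable elements at its height, or all of them if there are fewer.

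Call $a$ *sparse* if every $X\subseteq N_a$ with $|X|\le\eta|N_a|$ contains at most $|X|/2$ of the tails at $a$, counted with multiplicity. The following lemma is proved in Appendix A.

**Lemma 5.8.** *Each internal node is sparse with probability at least $1/2$.*

Tails at different nodes are independent. From now on, the tails at each node are conditioned on that node being sparse.

**Lemma 5.9.** *Let $W$ be a union of two sets obeying (J1). For every internal node $a$, the set $W$ contains at most $|W\cap N_a|/2$ traps whose tail is at $a$.*

*Proof.* If $|W\cap N_a|\le\eta|N_a|$, this follows from sparsity. Otherwise, let $j$ be the height of $a$. The set $W$ has at most $\sum_{i<j}4\kappa s_i\le8\kappa s_j/d$ elements at heights below $j$, and each has at most $D$ tails at $a$. The number of traps is thus at most $8\kappa\eta s_j\le\eta\mu s_j/2<|W\cap N_a|/2$. ∎

**Corollary 5.10.** *The system is a $k$-set system, and the optimum at every checkpoint is at least $\kappa L/2$.*

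*Proof.* Let $B$ be a base of $X$, and let $O\subseteq X$ be independent. Let $O'$ be the set of elements $o\in O\setminus B$ such that $B+o$ obeys (J1). Then $B$ is a base of $B\cup(O\setminus O')$ in the $\kappa$-set system defined by (J1). Hence $|O\setminus O'|\le\kappa|B|$.

For each $o\in O'$, the set $B+o$ contains a trap through $o$, and these traps are distinct. Summing Lemma 5.9 over all nodes, with $W=B\cup O'$, gives $|O'|\le(|B|+|O'|)/2$. So $|O'|\le|B|$, and $|O|\le k|B|$.

For the second claim, the set $W=\bigcup_iJ_{v_i}$ is active and obeys (J1). Remove one tail entry from every trap contained in $W$. The result is independent. By Lemma 5.9, it retains at least half of each $J_{v_i}$. ∎

The next two lemmas show that the algorithm is unlikely to overcome either part of the construction. Both hold for every fixed $z$.

**Lemma 5.11.** *For every $i$, the probability that $G$ holds and $|S\cap N_{v_i}|>2s_i$ is at most $q_i2^{-s_i}$.*

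*Proof.* Let $v=v_i$. Call a set $X$ *revealing* if $|X\cap N_v|\le2\kappa s_i$ and $|X\cap J_v|>s_i$. For a set that is not revealing, replacing $J_v$ by $\varnothing$ does not change whether it is independent. An independent set with more than $2s_i$ elements of $N_v$ is revealing.

Condition on everything except $J_v$. The real execution agrees with the execution in which $J_v$ is empty, up to and including the first revealing query. So the event in the lemma requires one of the first $q_i$ queries of the visit to $v$, in the latter execution, to be revealing. These queries do not depend on $J_v$, and each is revealing with probability at most
$$\binom{2\kappa s_i}{s_i}\left(\frac\kappa\mu\right)^{s_i}\le\left(\frac{2e\kappa^2}{\mu}\right)^{s_i}\le2^{-s_i}.\qquad∎$$

**Lemma 5.12.** *For all $i<j$, the probability that $G$ holds, $|S\cap N_{v_i}|\ge s_i/L$ and $|S\cap N_{v_j}|\ge s_j/L$ is at most $2\cdot2^{-q_i}$.*

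*Proof.* Let $a=v_j$. We bound the probability that the algorithm reaches the checkpoint with $G$ holding and with an independent solution of the stated form. Drop the conditioning on $a$ being sparse. By Lemma 5.8, this costs a factor of at most $2$.

Now fix all randomness except the tails at $a$ of the elements of $N_{v_i}$. The execution before the visit to $v_i$ is determined, because no earlier query contains an element of $N_{v_i}$. Under $G$, the solution $S$ is determined by at most $q_i$ further binary answers. It therefore belongs to a fixed family of at most $2^{q_i}$ sets.

Consider a set in this family that satisfies the two size conditions. It contains at least a $\gamma$ fraction of $N_a$, and its elements in $N_{v_i}$ have at least $Ds_i/L$ independent tails at $a$. It contains no trap with probability at most $\exp(-\gamma^5Ds_i/L)=e^{-2q_i}$. A union bound over the family gives $2^{q_i}e^{-2q_i}\le2^{-q_i}$. ∎

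*Proof of Proposition 5.7.* Our parameters satisfy $d\le s_i\le q_i\le s_i^2$, $4kL^3\le d$ and $d^3\le2^d$. Thus the events of Lemmas 5.11 and 5.12 have total probability at most $2L^2d^22^{-d}\le1/(2kL)$. By Observation 5.1, $G$ fails with probability at most $1/(2kL)$.

Outside these events, every height contributes at most $2$ to $w(S)$, and at most one height contributes $1/L$ or more. Then $w(S)\le3$. In all cases $w(S)\le2\kappa L$. Hence $\mathbb E[w(S)]\le5$, and Corollary 5.10 shows that the ratio is at least $\kappa L/10\ge kL/20$. ∎

## 6 Conclusion

We have determined the fully dynamic approximation ratio for $k$-extendible systems up to lower-order terms, and the trade-off between ratio and queries for $k$-set systems up to constant factors. The two classes are nearly indistinguishable offline, yet with polylogarithmically many queries per update only the first admits a ratio independent of $n$.

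Two questions remain open. The first is the trade-off for $k$-extendible systems with large polynomial budgets: for $n^{\Theta(1/L)}$ queries and small $L$, Propositions 4.9 and 5.2 place the ratio between $\Omega(k\log L)$ and $O(kL)$. The second is whether our upper bounds can be achieved against an adaptive adversary.

## A Deferred Proofs

*Proof of Lemma 4.1.* Each phase of level $j$ defers at most $\beta^j/\delta$ elements. The pool of level $j$ therefore has size at most $(\Gamma/\delta+1)\beta^{j+1}$.

To implement a phase, scan the pool in a uniformly random order. Select and process every element that is a candidate when it is reached, and store all intermediate states. By monotonicity, the current candidates have not yet been scanned, and given the previous selections their relative order is uniform. So each selection is uniform among the current candidates. The scan thus simulates the loop of step (a), continued until no candidate remains.

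For each pool element, use binary search over the stored states to find when it stops being a candidate. This determines the set of candidates in every state. Roll back to the first state with at most $(\beta^j-1)/\delta$ candidates. The outcome has exactly the distribution prescribed by step (a), and the phase costs $O(|P|(a\log n+b))$ queries.

A build has $\Gamma$ phases, and level $j$ is built at most $t/\beta^j$ times during the first $t$ updates. Summing over the $h$ levels gives the bound. ∎

*Proof of Lemma 5.8.* Let $N=|N_a|$. At each height below that of $a$, the descendants of $a$ own $N$ elements in total. Hence there are at most $DLN$ tails at $a$.

For an integer $1\le x\le\eta N$, let $r=\lfloor x/2\rfloor+1$, so that $x\le2r$. The probability that some $x$-subset of $N_a$ contains $r$ tails is at most
$$\binom Nx\binom{DLN}r\left(\frac xN\right)^{5r}\le\left(\frac{eN}x\right)^{2r}\left(\frac{2eDLN}x\right)^r\left(\frac xN\right)^{5r}\le\bigl(2e^3DL\eta^2\bigr)^r\le9^{-r}.$$
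Each value of $r$ arises from at most two values of $x$. So $a$ fails to be sparse with probability at most $2\sum_{r\ge1}9^{-r}=1/4$. ∎
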